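# Center and phase of perturbed dark solitons of the defocusing nonlinear Schrödinger equation on the slow time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all parameters of a gray or black soliton of the defocusing nonlinear Schrödinger equation under a general Ginzburg–Landau perturbation of size $\varepsilon$, for times of order $1/\varepsilon$. The center and the phase, which first-order perturbation theory does not capture on this time scale, are obtained from a linear acoustic system for the radiation shelf and two linear differential equations. We prove that the resulting approximation has error $O(\varepsilon^{1/3})$ uniformly on the line, and that the Lax eigenvalue is predicted with error $O(\varepsilon^{4/3})$. For nonlinear damping, our formulas correct recent predictions for the shelf heights and the drift of the center. For dissipation, we prove a conjectured $\varepsilon^2t$ law for the velocity up to $t=\varepsilon^{-4/3}$.

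## 1. Introduction

Waves on a stable nonzero background, in optical fibers and in Bose–Einstein condensates, are modeled by the defocusing nonlinear Schrödinger (NLS) equation. Weak gain, loss and diffusion lead to

$$iq_t+q_{xx}-2|q|^2q=\varepsilon F[q],\qquad 0<\varepsilon\ll1. \tag{1.1}$$

For $\varepsilon=0$ the equation is integrable and has the dark solitons

$$q=e^{-2iq_0^2t+i\sigma_1}\big\{k_1+i\Lambda_1\tanh[\Lambda_1(x+2k_1t-x_1)]\big\},\qquad k_1^2+\Lambda_1^2=q_0^2 .$$

Under perturbation, the parameters vary with the slow time $T=\varepsilon t$. An $O(\varepsilon)$ error in the velocity or the frequency becomes an $O(1)$ error in $x_1$ or $\sigma_1$ when $T=O(1)$. These two parameters therefore require information beyond the adiabatic order.

Adiabatic laws for $q_0$ and $k_1$ were derived from conservation laws in [1] and from squared eigenfunctions in [2]. The sound emitted by an evolving dark soliton was analyzed in [3], and the shelf created by damping in [4]. Ablowitz, Nixon, Horikis and Frantzeskakis [5] obtained the shelf and the phase from perturbed conservation laws, and treated the center using the Hamiltonian at order $\varepsilon^2$. Ossi, Prinari and Yang [6] recently derived first-order equations for all parameters from a closure relation that accounts for the branch points. They report that their center and phase can depart from the numerics before $T=O(1)$, and that the phase of [5] does so as well. They leave the correct description open, and propose an $\varepsilon^2t$ law for $k_1$ under dissipation [6, Remark 3]. These modulation theories are formal.

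The closest rigorous result is that of Holmer and Malik [7], for gray solitons in a slowly varying Hamiltonian momentum field. They justify the adiabatic law and identify the weak acoustic limit of the radiation. Their estimate allows an $O(1)$ error in the center at times of order $1/\varepsilon$, and their variables exclude black solitons. For the unperturbed equation, Holmer and Zhang [8] study long-time asymptotics through a change of variables that removes the soliton and yields the Kaup–Boussinesq system. It builds on classical work [9, 10] and parallels the use of the Miura map in [11].

Here we solve the problem left open in [6] for the class

$$F[q]=i\nu q_{xx}+i\,g(|q|^2)\,q,\qquad \nu\ge0,\quad g=g_R+ig_I\in C^\infty([0,\infty);\mathbb C). \tag{1.2}$$

It contains linear damping, nonlinear damping and dissipation, the three examples for which the discrepancy was observed. We use the change of variables of [8], now with a time-dependent eigenvalue and background. We then combine energy and virial estimates, a strategy used in [7, 12, 13]. The main new step is an averaging identity, which expresses the accumulated effect of the radiation on the soliton through two macroscopic potentials. It replaces the computation of a second-order correction.

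Section 2 states the results. Section 3 derives exact equations for the soliton and the radiation, and Section 4 bounds the radiation. Section 5 treats the shelf, and Section 6 the eigenvalue, center and phase. Applications and conclusions follow in Sections 7 and 8. Technical estimates are in the appendices.

## 2. Modulation equations and main results

We consider (1.1)–(1.2) with $q(x,0)=k_1(0)+i\Lambda_1(0)\tanh(\Lambda_1(0)x)$ and $\Lambda_1(0)>0$. The value $k_1(0)=0$ is allowed.

### 2.1 Background and adiabatic law

Put $\Gamma(n)=2ng_R(n)$. For $k^2<\rho$ and $\Lambda=\sqrt{\rho-k^2}$, define

$$\kappa(k,\rho)=\frac k2\int g_R(\rho-\Lambda^2\operatorname{sech}^2\xi)\operatorname{sech}^2\xi\,d\xi,\qquad \beta=\frac{\kappa-kg_R(\rho)}{\Lambda},$$

$$\alpha=2\Lambda g_R(\rho)-2k\beta-\frac83\nu\Lambda^3+\frac1\Lambda\int\big[\Gamma(\rho-\Lambda^2\operatorname{sech}^2\xi)-\Gamma(\rho)\big]d\xi .$$

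Integrals without limits are over $\mathbb R$. The background intensity $\rho=q_0^2$ and the parameter $k_1$ solve the known equations

$$\rho_T=\Gamma(\rho),\qquad k_{1T}=\kappa(k_1,\rho). \tag{2.1}$$

We set

$$\Lambda_1=\sqrt{\rho-k_1^2},\qquad Y(T)=-2\int_0^Tk_1\,dT',\qquad \Theta(t)=\int_0^t\big(\varepsilon g_I(\rho)-2\rho\big)\,dt'.$$

Along (2.1), $\alpha$ is the rate at which the core sheds mass, and $-2\beta$ is the rate of change of its phase jump $2\arccos(k_1/q_0)$. In the rest of this section all coefficients are evaluated at $(k_1(T),\rho(T))$.

### 2.2 Shelf, phase and center

Let $Z=\varepsilon x$. The phase $\Phi(Z,T)$ and the mass potential $N(Z,T)$ of the shelf solve, with zero initial data,

$$\Phi_T+2N_Z=\beta\operatorname{sgn}(Z-Y),\qquad N_T+2\rho\Phi_Z=\Gamma'(\rho)N+\tfrac12\alpha\operatorname{sgn}(Z-Y). \tag{2.2}$$

In terms of $N_\pm=N\pm q_0\Phi$ and $\alpha_\pm=\alpha/2\pm q_0\beta$, this reads

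$$(\partial_T\pm2q_0\partial_Z)N_\pm=\Gamma'(\rho)N\pm g_R(\rho)q_0\Phi+\alpha_\pm\operatorname{sgn}(Z-Y). \tag{2.3}$$

Since $|Y_T|<2q_0$, each characteristic meets the curve $Z=Y$ at most once, and transversally. The integral of the last term along characteristics is therefore Lipschitz. Picard iteration gives a unique bounded solution, and it is Lipschitz in $(Z,T)$.

The soliton phase is $\sigma_1(T)=\Phi(Y(T),T)$. Put $N_1(T)=N(Y(T),T)$, and define $\bar\zeta,\bar p\in L^\infty$ by

$$\sigma_{1T}=-2\bar\zeta-4k_1\bar p,\qquad N_{1T}-\Gamma'(\rho)N_1=-2k_1\bar\zeta-4\rho\bar p. \tag{2.4}$$

The eigenvalue correction $\tilde k$ and the center $x_1$ solve, with zero initial data,

$$\tilde k_T=\kappa_k(\tilde k+\bar p)+\kappa_\rho\bar\zeta-\tfrac83\nu\Lambda_1^2\bar p+c_2,\qquad x_{1T}=-2\tilde k+2\bar p+c_1. \tag{2.5}$$

The functions $c_1,c_2$ of $(k_1,\rho)$ are the quadratures (6.4). **Both vanish when $g$ is real.** Finally, let

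$$q_{\rm app}=e^{i\Theta(t)+i\Phi(\varepsilon x,T)}\big\{k_1+i\Lambda_1\tanh[\Lambda_1(x-Y/\varepsilon-x_1)]\big\}.$$

### 2.3 Main results

**Theorem 1.** *Suppose that the solution of (2.1) exists on $[0,T_0]$ with $\Lambda_1>0$. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution $q$ exists on $[0,T_0/\varepsilon]$ and has the following properties there.*

*(a) $\sup_x|q-q_{\rm app}|\le C\varepsilon^{1/3}$.*

*(b) The scattering problem $v_x=\begin{pmatrix}-ik&q\\ q^*&ik\end{pmatrix}v$ has an eigenvalue $k(t)$ with eigenfunction $v\in L^2$. If $X(t)$ is the centroid of $|v|^2$, then*

$$|k-k_1-\varepsilon\tilde k|\le C\varepsilon^{4/3},\qquad |X-Y/\varepsilon-x_1|\le C\varepsilon^{1/3}.$$

*(c) For all $x'<x''$,*

$$\Big|\int_{x'}^{x''}\big(|q|^2-|q_{\rm app}|^2\big)dx-N(\varepsilon x'',T)+N(\varepsilon x',T)\Big|\le C\varepsilon^{1/3}.$$

**Theorem 2.** *Let $F[q]=iq_{xx}$, so that $q_0,k_1,\Lambda_1$ are constant. For small $\varepsilon$ the solution exists up to $t=\varepsilon^{-4/3}$. For $1\le T\le\varepsilon^{-1/3}$,*

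$$k=k_1-\frac{8k_1\Lambda_1^3}{9q_0}\,\varepsilon^2t+O(\varepsilon^{4/3}T),$$

$$X=-2k_1t+\frac{2k_1\Lambda_1}{3q_0}T+\frac{8k_1\Lambda_1^3}{9q_0}T^2+O(\varepsilon^{1/3}T^2).$$

## 3. Exact equations for the soliton and the radiation

### 3.1 The change of variables

Write $q=q_0(T)q_0(0)^{-1}e^{i\Theta}q(x,0)+\tilde q$. Then $\tilde q$ solves a semilinear equation in $H^m$, with zero data and smooth forcing. The contraction principle and the Moser product estimate give a unique solution, which is $C^1$ in time with values in every $H^m$. It continues as long as $\|q\|_\infty$ stays bounded.

Following [8], we look for a real number $k(t)$ and real functions $\varphi,r$ such that

$$q=e^{i\Theta+i\varphi}(s+ir),\qquad s=k+p,\qquad p=\tfrac12\varphi_x. \tag{3.1}$$

At $t=0$ we take $k=k_1(0)$ and $\varphi=0$.

Let $\mathcal X^m=\{f\in L^\infty:f_x\in H^{m-1}\}$. Call $r\in\mathcal X^m$ a *kink* if $\pm r\ge c>0$ near $\pm\infty$. For a kink, let $w$ be the probability density proportional to $\exp(-2\int_0^xr)$, and write $\langle f\rangle=\int fw$.

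For $f\in\mathcal X^m$ and a constant $c$, the equation $\psi_x-2r\psi=2(f-c)$ is equivalent to $(w\psi)_x=2w(f-c)$. It has a bounded solution exactly when $c=\langle f\rangle$, and that solution is

$$\psi(x)=-\frac2{w(x)}\int_x^{\pm\infty}(f-c)\,w\,dx'. \tag{3.2}$$

Differentiating the equation and using Young's convolution inequality on each half-line gives $\psi\in\mathcal X^{m+1}$. Hence $(c,\psi)\mapsto c+\psi_x/2-r\psi$ is an isomorphism from $\mathbb R\times\mathcal X^{m+1}$ onto $\mathcal X^m$.

This map is the linearization in $(k,\varphi)$ of $k+\varphi_x/2-\operatorname{Re}(qe^{-i\Theta-i\varphi})$. The implicit function theorem, with $m=5$, therefore gives (3.1) locally in time, with $C^1$ dependence on $t$.

Substitution shows that $v_1=v_2^*=w^{1/2}e^{i(\Theta+\varphi)/2-i\pi/4}$ solves the scattering problem. Thus $k$ is an eigenvalue, and the centroid in Theorem 1 is $X=\langle x\rangle$.

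### 3.2 Evolution equations

Set

$$n=|q|^2=s^2+r^2,\qquad \zeta=n-\rho+r_x,\qquad \tilde g(n)=g_I(n)-g_I(\rho).$$

The pair $u=(\zeta,p)$ measures the radiation. It vanishes on the soliton $r=\Lambda\tanh\Lambda(x-X)$, $p=0$. Define

$$b=g_R(n)s-\tilde g(n)r-4\nu p(r_x+ps),$$

and let $\psi$ be the bounded solution of $\psi_x-2r\psi=2(b-\langle b\rangle)$. Define also

$$e=g_R(n)r+\tilde g(n)s-s\psi+4\nu p(p_x-pr),$$

$$d=\Gamma(n)-\Gamma(\rho)-2\nu|q_x|^2,\qquad E=\nu r_x+\int_X^xe\,dx'.$$

**Proposition 3.** *The following identities hold:*

$$k_t=\varepsilon\langle b\rangle,\qquad X_t=-2k+2\langle p\rangle-2\varepsilon\langle(x-X)E\rangle, \tag{3.3}$$

$$\varphi_t=-2\zeta-4p^2+2\varepsilon\nu p_x+\varepsilon\psi, \tag{3.4}$$

$$\begin{aligned}p_t&=-(\zeta+2p^2)_x+\varepsilon\nu p_{xx}+\tfrac12\varepsilon\psi_x,\\ \zeta_t&=p_{xxx}-4\big((\rho+\zeta)p\big)_x+\varepsilon\nu\zeta_{xx}+\varepsilon(e_x+d).\end{aligned} \tag{3.5}$$

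*Proof.* We have $e^{-i\Theta-i\varphi}q_{xx}=D_1+iD_2$, where

$$D_1=p_{xx}-2rp_x-4pr_x-4p^2s,\qquad D_2=r_{xx}+4pp_x+2sp_x-4p^2r.$$

Taking real and imaginary parts in (1.1) gives

$$k_t+(\tfrac12\partial_x-r)\varphi_t=-D_2+2(n-\rho)r+\varepsilon\nu(p_{xx}-2rp_x)+\varepsilon b,$$

$$r_t+s\varphi_t=D_1-2(n-\rho)s+\varepsilon(\nu D_2+g_Rr+\tilde gs).$$

Direct differentiation shows that $(\tfrac12\partial_x-r)(-2\zeta-4p^2)=-D_2+2(n-\rho)r$. Uniqueness in (3.2) then gives (3.4) and the equation for $k$. Differentiating (3.4) gives the equation for $p$. The equation for $r$ becomes

$$r_t=\big(p_x+2(k-p)r\big)_x+\varepsilon(\nu r_{xx}+e). \tag{3.6}$$

The mass balance is

$$n_t=-2(sr_x-rp_x+2pn)_x+\varepsilon\big(\nu n_{xx}-2\nu|q_x|^2+\Gamma(n)\big).$$

Adding the $x$-derivative of (3.6) and subtracting $\rho_t$ gives the equation for $\zeta$.

Finally, (3.6), $w_x=-2rw$ and $\int w=1$ imply

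$$w_t+2\big((p-k)w\big)_x=-2\varepsilon(E-\langle E\rangle)w.$$

The first moment of this identity is the equation for $X$. ∎

## 4. Energy and local decay of the radiation

Fix $\lambda$ with $0<\lambda<\min_{[0,T_0]}\Lambda_1$. Write

$$y=x-X,\quad \Lambda=\sqrt{\rho-k^2},\quad R=\Lambda\tanh\Lambda y,\quad W=\tfrac\Lambda2\operatorname{sech}^2\Lambda y,\quad a=r-R.$$

With $\omega=\operatorname{sech}(\lambda y/2)$, set

$$|u|^2=\zeta^2+p^2+p_x^2,\qquad \|u\|^2=\int|u|^2,\qquad \|u\|_\omega^2=\int\omega|u|^2.$$

We work on the maximal subinterval of $[0,T_0/\varepsilon]$ on which (3.1) holds and

$$\|u\|+\|a\|_\infty+|k-k_1|\le\delta. \tag{4.1}$$

Here $\delta$ is small and independent of $\varepsilon$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$ or $\delta$.

A smooth function of $(y,k,\rho)$ is called *localized* if it and each of its derivatives is $O(e^{-\lambda|y|})$. A superscript $0$ denotes evaluation at the soliton $r=R$, $p=0$. Thus $n^0=\rho-R'$ and

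$$b^0=g_R(n^0)k-\tilde g(n^0)R,\qquad \int Wb^0=\kappa(k,\rho),\qquad \psi^0_y-2R\psi^0=2(b^0-\kappa),$$

$$e^0=g_R(n^0)R+\tilde g(n^0)k-k\psi^0,\qquad d^0=\Gamma(n^0)-\Gamma(\rho)-2\nu R'^2.$$

Let $If=\frac12\operatorname{sgn}*f$ and $h^0=e^0+Id^0$. The functions $\psi^0$ and $h^0$ have localized derivatives. By the definitions of $\alpha$ and $\beta$,

$$\psi^0(\pm\infty)=\pm\beta,\qquad h^0(\pm\infty)=\pm\alpha/2. \tag{4.2}$$

When $g$ is real, $\psi^0$ and $h^0$ are odd and $E^0$ is even.

**Lemma 4.** *Under (4.1) the following statements hold.*

*(i) $\|a\|_{H^1}\lesssim\|u\|$.*

*(ii) There are localized functions $l_1,l_2$, even when $g$ is real, such that*

$$\eta:=\langle b\rangle-\kappa(k,\rho)=\int(l_1\zeta+l_2p)\,dy+O(\|u\|_\omega^2),$$

$$\int l_1=\kappa_\rho,\qquad \int l_2=\kappa_k-\tfrac83\nu\Lambda^2 .$$

*Moreover,*

$$X_t=-2k+2\int Wp-2\varepsilon\int yWE^0+O(\|u\|_\omega^2+\varepsilon\|u\|_\omega).$$

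*(iii) We have*

$$\psi=\psi^0+\frac{\eta R}{\Lambda^2}+\hat\psi,\qquad e=e^0-\frac{k\eta R}{\Lambda^2}+\hat e,\qquad d=d^0+\Gamma'(\rho)(\zeta-a_x)+\hat d,$$

*with $\|\hat\psi\|_2+\|\hat e\|_2\lesssim\|u\|$ and $\|\hat d\|_1\lesssim\|u\|_\omega+\|u\|^2$.*

*(iv) The function $S=|\psi_x|+|\psi_{xx}|+|e_x|+|d|$ satisfies $S\le Ce^{-\lambda|y|}+\hat S$, with $\|\hat S\|_2\lesssim\|u\|+\nu\|u\|\|u_x\|$.*

The proof is in Appendix A.

**Proposition 5.** *For small $\varepsilon$, (3.1) and (4.1) hold on all of $[0,T_0/\varepsilon]$, and*

$$\|u(t)\|^2+\int_0^t\|u\|_\omega^2\,dt'\lesssim\varepsilon,\qquad \int_0^t\|u\|_\omega\,dt'\lesssim1, \tag{4.3}$$

$$|k-k_1|\lesssim\varepsilon,\qquad |X-Y/\varepsilon|\lesssim1. \tag{4.4}$$

*Proof.* The functional

$$H=\int\Big[\tfrac12\zeta^2+\tfrac12p_x^2+2(\rho+\zeta)p^2\Big]$$

is comparable to $\|u\|^2$. For $\varepsilon=0$, system (3.5) reads $p_t=-\partial_x(\delta H/\delta\zeta)$, $\zeta_t=-\partial_x(\delta H/\delta p)$. Only the $\varepsilon$ terms therefore contribute to $H_t$. The diffusion terms contribute

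$$-\varepsilon\nu\int\big(\zeta_x^2+p_{xx}^2+4\rho p_x^2+8pp_x\zeta_x+4\zeta p_x^2\big),$$

and the two cubic integrals are $O(\|u\|\|u_x\|^2)$. Hence

$$H_t\le-c\varepsilon\nu\|u_x\|^2+C\varepsilon\int|u|S+C\varepsilon|\Gamma(\rho)|\,\|u\|^2.$$

Next let $J=\int\chi(y)\zeta p$, where $\chi'=\omega$ and $\chi(0)=0$. For $\varepsilon=0$,

$$(\zeta p)_t=\big(pp_{xx}-\tfrac12p_x^2-2\rho p^2-\tfrac12\zeta^2-4\zeta p^2\big)_x.$$

Consequently

$$\begin{aligned}J_t={}&\int\omega\Big[\tfrac12\zeta^2-X_t\zeta p+2\rho p^2+\tfrac32p_x^2+4\zeta p^2\Big]-\frac12\int\omega''p^2\\&+\varepsilon\nu\int(\omega'\zeta p-2\chi\zeta_xp_x)+O\Big(\varepsilon\int|u|S\Big).\end{aligned}$$

We have $X_t=-2k+O(\delta+\varepsilon)$, $|\omega''|\le\lambda^2\omega/4$, and

$$\tfrac12\zeta^2+2k\zeta p+2\rho p^2=\tfrac12(\zeta+2kp)^2+2\Lambda^2p^2.$$

The first line of $J_t$ is therefore at least $c\|u\|_\omega^2$. For a large constant $K$, the functional $\mathcal E=KH-J$ is comparable to $\|u\|^2$ and satisfies

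$$\mathcal E_t+c\|u\|_\omega^2+c\varepsilon\nu\|u_x\|^2\le C\varepsilon\int|u|S+C\varepsilon|\Gamma(\rho)|\,\|u\|^2. \tag{4.5}$$

By Lemma 4(iv), $\int|u|S\lesssim\|u\|_\omega+\|u\|^2+\nu\|u\|^2\|u_x\|$. Young's inequality gives

$$\mathcal E_t+c\|u\|_\omega^2\le C\varepsilon^2+C\varepsilon\mathcal E,\qquad \mathcal E(0)=0.$$

Gronwall's inequality and Cauchy–Schwarz in time give (4.3). Since $k_t=\varepsilon\kappa(k,\rho)+O(\varepsilon\|u\|_\omega)$ and $X_t=-2k+O(\varepsilon+\|u\|_\omega)$, (4.4) follows.

These bounds and Lemma 4(i) make the left side of (4.1) $O(\varepsilon^{1/2})$. They also bound $\|q\|_\infty$, so $q$ continues, and they keep $r$ uniformly a kink. The relation $\varphi_x=2\operatorname{Re}(qe^{-i\Theta-i\varphi})-2k$ bounds the higher Sobolev norms of $\varphi_x$ by those of $q_x$, and (3.4) bounds $\varphi$. The construction of Section 3.1 can thus be repeated with a uniform time step, up to $T_0/\varepsilon$. ∎

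## 5. The shelf

We need a primitive of $\zeta$. Define $M$ by $M(x,0)=0$ and

$$M_t=\varepsilon\Gamma'(\rho)M+p_{xx}-4(\rho+\zeta)p+\varepsilon\nu\zeta_x+\varepsilon\big[e-\Gamma'(\rho)a+I(d^0+\hat d)\big].$$

By (3.5) and Lemma 4(iii), $M_x-\zeta$ solves $f_t=\varepsilon\Gamma'(\rho)f$ with zero data. Hence $M_x=\zeta$. The potentials $\varphi$ and $M$ are bounded at each time and satisfy

$$\varphi_t+2M_x=\varepsilon\psi^0+\mathcal R_1,\qquad M_t+2\rho\varphi_x-p_{xx}=\varepsilon\Gamma'(\rho)M+\varepsilon h^0+\mathcal R_2. \tag{5.1}$$

By Lemma 4, each remainder has the form

$$\begin{gathered}\mathcal R_j=Q+\varepsilon\nu\,\partial_xV_0+\varepsilon V_1+\varepsilon V_2,\\ |Q|\lesssim|u|^2,\quad |V_0|\lesssim|u|,\quad \|V_1\|_2\lesssim\|u\|,\quad \|V_2\|_\infty\lesssim\|u\|_\omega+\|u\|^2.\end{gathered} \tag{5.2}$$

**Lemma 6.** *On $[0,T_0/\varepsilon]$,*

$$\sup_x\big(|\varphi-\Phi(\varepsilon x,T)|+|M-N(\varepsilon x,T)|\big)\lesssim\varepsilon^{1/3}.$$

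*Proof.* Let the subscript $L$ denote convolution with a smooth, compactly supported approximate identity of width $L=\varepsilon^{-1/3}$. Since $\varphi_x=2p$ and $M_x=\zeta$,

$$\|\varphi-\varphi_L\|_\infty+\|M-M_L\|_\infty\lesssim L^{1/2}\|u\|\lesssim\varepsilon^{1/3}. \tag{5.3}$$

By (5.2),

$$\|(p_{xx})_L\|_\infty+\|(\mathcal R_j)_L\|_\infty\lesssim\frac{\|u\|}{L^{5/2}}+\frac{\|u\|^2}{L}+\frac{\varepsilon\|u\|}{L^{1/2}}+\varepsilon\|u\|_\omega+\varepsilon\|u\|^2. \tag{5.4}$$

By (4.3), the time integral of the right side is $O(\varepsilon^{1/3})$.

By (4.2) and (4.4), $\varepsilon\psi^0_L$ and $\varepsilon h^0_L$ differ from $\varepsilon$ times the sources in (2.2) by

$$O\big(\varepsilon|k-k_1|+\varepsilon e^{-|x-Y/\varepsilon|/L}\big). \tag{5.5}$$

Along a characteristic $dx/dt=\pm2q_0$, the quantity $x-Y/\varepsilon$ changes at the rate $2(k_1\pm q_0)$, which is bounded away from zero. The integral of (5.5) along the characteristic is therefore $O(\varepsilon L)=O(\varepsilon^{2/3})$.

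Put $\Delta_\pm=(M_L-N)\pm q_0(\varphi_L-\Phi)$ and $\Delta=\|\Delta_+\|_\infty+\|\Delta_-\|_\infty$. Mollify (5.1), subtract (2.3), and integrate along characteristics. This gives

$$\Delta(t)\lesssim\varepsilon^{1/3}+\varepsilon\int_0^t\Delta\,dt'.$$

Gronwall's inequality and (5.3) complete the proof. ∎

## 6. Evolution of the eigenvalue, center and phase

Equations (3.3) involve time integrals of the radiation near the core. By (4.3) these are $O(1)$. We now compute them.

Let $l=(l_1,l_2)$ be any pair of localized functions, evaluated at $(k_1(T),\rho(T))$. Define localized functions $f_1,f_2$ by

$$f_2=-\frac{e^{-2\Lambda_1|y|}}{4\Lambda_1}*(l_2-2k_1l_1),\qquad f_1=-\tfrac12l_1-k_1f_2.$$

Since $f_{2yy}-4\Lambda_1^2f_2=l_2-2k_1l_1$, they satisfy

$$-2f_1-2k_1f_2=l_1,\qquad f_{2yy}-4k_1f_1-4\rho f_2=l_2. \tag{6.1}$$

Put

$$\mathcal C[l]=-\int(f_1\psi^0+f_2h^0)\,dy,$$

also evaluated at $(k_1,\rho)$.

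**Lemma 7 (averaging).** *On $[0,T_0/\varepsilon]$,*

$$\int_0^t\!\!\int(l_1\zeta+l_2p)\,dy\,dt'=\int_0^T\Big(\bar\zeta\int l_1+\bar p\int l_2+\mathcal C[l]\Big)dT'+O(\varepsilon^{1/3}). \tag{6.2}$$

*Proof.* Let $G=\int(f_1\varphi+f_2M)\,dx$, with $f_j=f_j(x-X,T)$. Differentiate $G$ and use (5.1), (6.1) and $X_t=-2k_1+O(\varepsilon+|k-k_1|+\|u\|_\omega)$. The result is

$$G_t=\int(l_1\zeta+l_2p)+\varepsilon\int\big[f_{1T}\varphi+(f_{2T}+\Gamma'(\rho)f_2)M\big]-\varepsilon\,\mathcal C[l]+\mathcal R,$$

where, by (5.2),

$$|\mathcal R|\lesssim\|u\|_\omega^2+\varepsilon\|u\|+|k-k_1|(\varepsilon+\|u\|_\omega). \tag{6.3}$$

The time integral of (6.3) is $O(\varepsilon^{1/2})$.

Let $F_j(T)=\int f_j\,dy$. The functions $\Phi$ and $N$ are Lipschitz, and $|\varepsilon X-Y|\lesssim\varepsilon$. By Lemma 6, we may therefore replace $\varphi$ and $M$ by $\sigma_1$ and $N_1$ in every integral against a localized function, with error $O(\varepsilon^{1/3})$. In particular, $G=F_1\sigma_1+F_2N_1+O(\varepsilon^{1/3})$.

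Integrating in time, and then by parts in $T$, shows that the left side of (6.2) equals

$$\int_0^T\Big(F_1\sigma_{1T}+F_2\big(N_{1T}-\Gamma'(\rho)N_1\big)+\mathcal C[l]\Big)dT'+O(\varepsilon^{1/3}).$$

By (6.1), $\int l_1=-2F_1-2k_1F_2$ and $\int l_2=-4k_1F_1-4\rho F_2$. Substituting (2.4) gives (6.2). ∎

With $l_1,l_2$ from Lemma 4, the constants in (2.5) are

$$c_1=2\,\mathcal C[(0,W)]-2\int yWE^0\,dy,\qquad c_2=\mathcal C[(l_1,l_2)]. \tag{6.4}$$

For real $g$ all the integrands are odd, so $c_1=c_2=0$.

**Proof of Theorem 1.** Let $k^\varepsilon=(k-k_1)/\varepsilon$, which is bounded by (4.4). By (3.3) and Lemma 4(ii),

$$k^\varepsilon_t=\varepsilon\kappa_kk^\varepsilon+\int(l_1\zeta+l_2p)+O(\varepsilon^2+\|u\|_\omega^2),$$

$$(X-Y/\varepsilon)_t=-2\varepsilon k^\varepsilon+2\int Wp-2\varepsilon\int yWE^0+O(\varepsilon^2+\|u\|_\omega^2).$$

All coefficients here are evaluated at $(k_1,\rho)$, and the errors integrate to $O(\varepsilon)$.

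Integrate the first equation, apply Lemma 7, and subtract the first equation of (2.5). Gronwall's inequality gives $k^\varepsilon=\tilde k+O(\varepsilon^{1/3})$. The second equation and Lemma 7 with $l=(0,W)$ then give $X-Y/\varepsilon=x_1+O(\varepsilon^{1/3})$. This proves (b).

By (3.1), $q=e^{i\Theta+i\varphi}(k+p+iR+ia)$, and $\|p\|_\infty+\|a\|_\infty\lesssim\varepsilon^{1/2}$. Thus (a) follows from (b) and Lemma 6.

Finally,

$$|q|^2-|q_{\rm app}|^2=\partial_x\big(M-r+\Lambda_1\tanh[\Lambda_1(x-Y/\varepsilon-x_1)]\big).$$

Together with (b) and Lemma 6, this gives (c). ∎

## 7. Applications

### 7.1 Comparison with first-order theory

Let $g$ be real. Our $\alpha$ agrees with the constant $\alpha$ of [6] in the three examples below. The phase law proposed there is $\sigma_{1T}=-\alpha/(2q_0)$.

Freeze the coefficients in (2.3) at $T=0$ and drop the undifferentiated unknowns on the right. This changes $N_\pm$ by $O(T^2)$. The frozen solution is piecewise linear. It gives the initial shelf heights $h^\pm=N_Z/(2q_0)$ on the right and left of the soliton:

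$$h^\pm=\frac{\alpha\pm2q_0\beta}{8q_0(q_0\pm k_1)}. \tag{7.1}$$

It also gives $\sigma_1=-\alpha T/(2q_0)+O(T^2)$ and $N_1=-q_0\beta T+O(T^2)$. By (2.4) and (2.5),

$$x_1=\frac{2\rho\beta-k_1\alpha}{4q_0\Lambda_1^2}\,T+O(T^2). \tag{7.2}$$

For $\beta=0$, (7.1) and (7.2) agree with [6]. The terms containing $\beta$ are absent there. They are needed to conserve the total phase difference, a balance used in [3, 5, 7].

For the next order, let $\int_\pm$ denote the time integral along the $\pm$ characteristic ending at $(Y(T),T)$. The frozen solution satisfies

$$\int_\pm N_\pm=\mp\tfrac12\alpha_\pm T^2,\qquad \int_\pm N_\mp=-\frac{k_1}{2q_0}\alpha_\mp T^2 .$$

The terms dropped from (2.3) equal $\frac12(\Gamma'+g)N_\pm+\frac12(\Gamma'-g)N_\mp$. One iteration, together with $2q_0\sigma_1=N_+-N_-$ and $q_{0T}=gq_0$, gives

$$\sigma_1=-\int_0^T\frac{\alpha}{2q_0}\,dT'-\frac{\big(\Gamma'(\rho)-g(\rho)\big)(\alpha-2k_1\beta)}{8q_0}\bigg|_{T=0}T^2+O(T^3). \tag{7.3}$$

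The second term comes from the coupling of $N_+$ and $N_-$: part of the shelf is reflected and returns to the soliton. The background obeys (2.1) exactly, so the phase discrepancy is not caused by the slower drift of $q_0$ suggested in [6, Remark 3].

### 7.2 Linear and nonlinear damping

For $g=-1$ we have $\kappa=-k$, $\beta=0$ and $\alpha=2\Lambda$. The second term in (7.3) is $\Lambda_1T^2/(4q_0)$.

For two-photon absorption, $g(n)=-n$, we have

$$\kappa=-\tfrac13k(\rho+2k^2),\qquad \beta=\tfrac23k\Lambda,\qquad \alpha=\tfrac23\Lambda(5\rho+2k^2).$$

The center is determined by

$$\tilde k_T=-\tfrac13(\rho+6k_1^2)(\tilde k+\bar p)-\tfrac13k_1\bar\zeta,\qquad x_{1T}=2(\bar p-\tilde k).$$

For a gray soliton $\beta\neq0$, so (7.1) differs from the shelf heights in [6]. The initial drift is

$$x_{1T}(0)=-\frac{k_1(3q_0^2+2k_1^2)}{6q_0\Lambda_1},$$

whereas [6, Sec. 7.2] has $5q_0^2$ in place of $3q_0^2$. The second term in (7.3) is $\frac54q_0^3\Lambda_1T^2$.

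### 7.3 Dissipation

For $g=0$ and $\nu=1$ we have $\kappa=\beta=0$ and $\alpha=-8\Lambda^3/3$. The frozen solution is exact, with $N_1=0$ and $\bar p=k_1\Lambda_1/(3q_0)$. Hence

$$\sigma_1=\frac{4\Lambda_1^3}{3q_0}T,\qquad \tilde k=-\frac{8k_1\Lambda_1^3}{9q_0}T,\qquad x_1=\frac{2k_1\Lambda_1}{3q_0}T+\frac{8k_1\Lambda_1^3}{9q_0}T^2. \tag{7.4}$$

The formulas for $\sigma_1$ and $x_1$ were found formally in [5]. The formula for $\tilde k$ is the law proposed in [6, Remark 3]. Theorem 1 proves all three. Theorem 2, proved in Appendix B, follows the law until $k$ has changed by order $\varepsilon^{2/3}$, which for $k_1\ne0$ is much larger than the shelf height.

## 8. Conclusions

Equations (2.1)–(2.5) give all parameters of a gray or black soliton for $T=O(1)$, with errors that vanish as $\varepsilon\to0$. The laws for the center and the phase are in general nonlocal in time, because they depend on the history of the shelf.

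We do not claim that the exponent $1/3$ is optimal, and the constants are not uniform as $\Lambda_1\to0$. Derivative nonlinearities such as self-steepening lie outside the class (1.2). For dissipation, the time scale $\varepsilon^{-2}$ remains open. A formal scaling suggests that the quadratic term $-8\rho p^2$ in $d$ then enters the shelf equation at leading order.

## Appendix A. Proof of Lemma 4

For scalar functions, write $\|f\|_{2,\omega}=\|\omega^{1/2}f\|_2$. Convolution with $e^{-\lambda|y|}$ is bounded for both $\|\cdot\|_2$ and $\|\cdot\|_{2,\omega}$.

**Part (i).** The definition of $\zeta$ and the identity $R'+R^2=\Lambda^2$ give

$$a_x+(2R+a)a=f:=\zeta-2kp-p^2.$$

Let $A=\int_0^ya$ and $P=e^{-A}\operatorname{sech}^2\Lambda y$. Then

$$a=a(0)P+\int_0^y\frac{P(y)}{P(y')}f(y')\,dy', \tag{A.1}$$

and the kernel is at most $4e^{-\lambda|y-y'|}$.

We have $w=We^{-2A}/\int We^{-2A}$, $|A|\le\delta|y|$ and $|A|\lesssim e^{\lambda|y|/4}\|a\|_{2,\omega}$. The condition $\langle y\rangle=0$ therefore gives

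$$\int yWA=O(\delta\|a\|_{2,\omega}).$$

Insert (A.1). The coefficient of $a(0)$ is $\int yW\int_0^yP$, which is bounded below by a positive constant. Hence $|a(0)|\lesssim\|f\|_{2,\omega}+\delta\|a\|_{2,\omega}$. For small $\delta$, (A.1) and the differential equation now yield

$$\|a\|_{H^1}\lesssim\|u\|,\qquad \|a\|_{2,\omega}+\|a_x\|_{2,\omega}\lesssim\|u\|_\omega,\qquad \|a_{xx}\|_2\lesssim\|u\|+\|u_x\|.$$

**The expansion of $\langle b\rangle$.** Expanding the exponential in $w$ gives

$$w-W=-2W\Big(A-\int WA\Big)+O\big(e^{-\lambda|y|}\|u\|_\omega^2\big). \tag{A.2}$$

Also $b=b^0+B_1p+B_2a+O(p^2+a^2+|pa_x|)$, with smooth bounded coefficients $B_j$. Therefore

$$\eta=\int W\big[B_1p+B_2a-2(b^0-\kappa)A\big]+O(\|u\|_\omega^2)=\int(WB_1p+ma)+O(\|u\|_\omega^2),$$

where $m=WB_2-2\int_y^\infty W(b^0-\kappa)$ is localized. Translating the soliton does not change $\langle b\rangle$, so $\int mR'=0$.

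It follows that

$$l_1(y)=\cosh^2\Lambda y\int_y^\infty m\operatorname{sech}^2\Lambda y'\,dy'$$

is localized on both sides, and solves $-l_{1y}+2Rl_1=m$. Integration by parts gives

$$\int ma=\int l_1(a_x+2Ra)=\int l_1(\zeta-2kp-p^2-a^2).$$

This proves the expansion, with $l_2=WB_1-2kl_1$. For real $g$, $B_1$ is even and $m$ is odd, so $l_1$ and $l_2$ are even.

To compute $\int l_j$, take $\zeta$ and $p$ constant. The equation defining $\zeta$ is then solved by $r=\tilde\Lambda\tanh\tilde\Lambda y$, with $\tilde\Lambda^2=\rho+\zeta-(k+p)^2$. For this profile,

$$\langle b\rangle=\kappa(k+p,\rho+\zeta)-4\nu p\big(\tfrac23\tilde\Lambda^2+p(k+p)\big).$$

Differentiating at $\zeta=p=0$ gives the stated integrals.

**Parts (iii) and (iv).** Since $R'-2R^2=3R'-2\Lambda^2$, the bounded function $\hat\psi$ solves

$$\hat\psi_x-2r\hat\psi=j:=2(b-b^0)+2a\psi^0-\eta(3R'-2aR)/\Lambda^2. \tag{A.3}$$

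Integrating from $\pm\infty$ on each half-line, as in (3.2), gives $|\hat\psi|\lesssim e^{-\lambda|\cdot|}*|j|$. Part (i) and $|\eta|\lesssim\|u\|_\omega$ give

$$\|j\|_2\lesssim\|u\|,\qquad \|j\|_{2,\omega}\lesssim\|u\|_\omega,\qquad \|j_x\|_2\lesssim\|u\|+\nu\|u\|\|u_x\|.$$

The last term comes from $\nu(pa_x)_x$. Hence $\hat\psi$ and $\hat\psi_x$ obey the bounds for $j$. The function $\hat\psi_{xx}=j_x+2r\hat\psi_x+2r_x\hat\psi$ obeys the bound for $j_x$.

Next,

$$\hat e=\big[g_Rr+\tilde gs-(g_Rr+\tilde gs)^0\big]-k\hat\psi-p\psi+4\nu p(p_x-pr).$$

So $\hat e$ obeys the bounds for $j$, and $\hat e_x$ obeys the bound for $j_x$.

For $d$, use

$$n-n^0=\zeta-a_x=O(|p|+|a|),\qquad |q_x|^2=(p_x-2pr)^2+(R'+a_x+2ps)^2.$$

With $U=|p|+|a|+|p_x|+|a_x|$, Taylor's formula gives

$$|\hat d|\lesssim e^{-\lambda|y|}U+p^2+a^2+\nu U^2.$$

Since $\|U\|_2\lesssim\|u\|$ and $\|U\|_\infty\lesssim\|u\|+\|u_x\|$, both (iii) and (iv) follow.

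**The expansion of $X_t$.** By (A.2), $\langle p\rangle=\int Wp+O(\|u\|_\omega^2)$. The weighted bounds above give $\|a_x\|_{2,\omega}+\|e-e^0\|_{2,\omega}\lesssim\|u\|_\omega$. Hence $\langle yE\rangle=\int yWE^0+O(\|u\|_\omega)$. Substitution in (3.3) completes (ii). ∎

## Appendix B. Proof of Theorem 2

Here $g=0$ and $\nu=1$, so $b^0=\psi^0=e^0=\kappa=\Gamma=0$. Fix $1\le T_1\le\varepsilon^{-1/3}$ and work on $[0,T_1/\varepsilon]$ under (4.1). Lemma 4 and (4.5) hold with constants independent of $T_1$.

**A sharper energy estimate.** Let $\|u\|_\infty=\sup|u|$, so that $\|u\|_\infty\lesssim(\|u\|\|u_x\|)^{1/2}$. Formula (A.1) and Lemma 4(ii) give

$$\|a\|_\infty+\|a_x\|_\infty+|\eta|\lesssim\|u\|_\infty.$$

Say that $f$ is of type I if $\|e^{\lambda|y|/2}f\|_2\lesssim\|u\|_\omega$. Say that it is of type II if $\|f\|_2\lesssim\|u\|(\|u\|_\infty+\|u_x\|)$. Convolution with $e^{-\lambda|y|}$ preserves each type. Now

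$$j=-(8p+3\eta/\Lambda^2)R'+\big[2\eta aR/\Lambda^2-8p(a_x+ps)\big].$$

The first part and its derivative are of type I. The bracket and its derivative are of type II.

By (A.3), each of $\hat\psi$, $\psi_x$ and $\psi_{xx}$ is bounded by a function of type I plus one of type II. The same then holds for $e_x=-(s\psi)_x+4(pp_x-p^2r)_x$. It also holds for $d-d^0$, since $|d-d^0|\lesssim R'U+U^2$. Therefore

$$\int|u|S\lesssim\|u\|_\omega+\|u\|_\omega^2+\|u\|^{5/2}\|u_x\|^{1/2}+\|u\|^2\|u_x\|.$$

Insert this in (4.5) and use Young's inequality:

$$\mathcal E_t+c\|u\|_\omega^2\le C_0(\varepsilon^2+\varepsilon\mathcal E^{5/3}).$$

As long as $\mathcal E\le3C_0\varepsilon T_1\le3C_0\varepsilon^{2/3}$, we have $\varepsilon\mathcal E^{5/3}=O(\varepsilon^{19/9})\le\varepsilon^2$. This improves the bound to $\mathcal E\le2C_0\varepsilon T_1$. As in Proposition 5, the solution continues to $T_1/\varepsilon$, and

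$$\|u\|^2+\int_0^t\|u\|_\omega^2\lesssim\varepsilon T_1,\qquad \int_0^t\|u\|_\omega\lesssim T_1,$$

$$|k-k_1|\lesssim\varepsilon T_1,\qquad |X-Y/\varepsilon|\lesssim T_1^2.$$

**The shelf and the averaging.** Repeat the proof of Lemma 6 with $L=\varepsilon^{-1/3}T_1$, noting that $L\ge T_1^2$. The bound in (5.3), the time integral of (5.4), and the characteristic integral of (5.5) are all $O(\varepsilon^{1/3}T_1)$. No Gronwall factor occurs, because $\Gamma'=g_R=0$. The error in Lemma 6 is thus $O(\varepsilon^{1/3}T_1)$.

In Lemma 7 the functions $f_j$ are now independent of $T$. The Lipschitz constants of $\Phi$ and $N$ are independent of $T_1$. Both $|\varepsilon X-Y|$ and the time integral of (6.3) are

$$O\big(\varepsilon T_1^2+\varepsilon^{1/2}T_1^{3/2}\big)=O(\varepsilon^{1/3}T_1).$$

So (6.2) holds with error $O(\varepsilon^{1/3}T_1)$.

Since $\kappa\equiv0$, Lemma 4(ii) gives

$$k^\varepsilon_t=\int(l_1\zeta+l_2p)+O\big(\|u\|_\omega^2+\varepsilon T_1\|u\|_\omega\big),$$

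with $l_j$ evaluated at $(k_1,\rho)$. Hence $k^\varepsilon=\tilde k+O(\varepsilon^{1/3}T_1)$. Integrating the equation for $X$ in the same way gives $X=Y/\varepsilon+x_1+O(\varepsilon^{1/3}T_1^2)$. Take $T_1=T$ and use (7.4). ∎
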